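\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{tikz}
\usepackage{float}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Weak and strong type ranges of maximal operators]{A short proof of Kosz's theorem on weak and strong type inequalities for maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosz determined which four sets of exponents can be the weak type and strong type ranges of the centered and non-centered Hardy--Littlewood maximal operators on a metric measure space. We give a short proof of his theorem. It uses a single family of spaces, on which each of the two operators is governed by its own numerical sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\rho,\mu)$ be a metric space with a Borel measure for which all open balls $B(x,r)$ have positive and finite measure. Write $A_B(f)=\mu(B)^{-1}\int_B|f|\,d\mu$. The \textit{centered} and \textit{non-centered Hardy--Littlewood maximal operators} are
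\[
M^cf(x)=\sup_{r>0}A_{B(x,r)}(f),\qquad Mf(x)=\sup_{B\ni x}A_B(f),
\]
where the second supremum runs over all open balls containing $x$.

For $1\le p<\infty$, an operator $T$ is of \textit{strong type} $(p,p)$ if $\|Tf\|_p\le C\|f\|_p$ for all $f\in L^p(\mu)$, and of \textit{weak type} $(p,p)$ if the same holds with $\|Tf\|_p$ replaced by $\|Tf\|_{p,\infty}=\sup_{\lambda>0}\lambda\,\mu(\{|Tf|>\lambda\})^{1/p}$. For $p=\infty$ both terms mean boundedness on $L^\infty(\mu)$, a property that $M^c$ and $M$ always have.

Both operators are of weak type $(1,1)$ when $\mu$ is doubling. Without doubling much less is true. For instance, the cusp spaces of H.-Q. Li \cite{Li1,Li2} show that for either operator the strong type range can be $(p_0,\infty]$ with any $p_0\in(1,\infty)$. In general, let $P_s^c$ and $P_w^c$ be the sets of $p\in[1,\infty]$ for which $M^c$ is of strong and of weak type $(p,p)$, and let $P_s$ and $P_w$ be the corresponding sets for $M$. Marcinkiewicz interpolation and the inequality $M^cf\le Mf$ impose two restrictions:
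\begin{enumerate}[label=(\roman*)]
\item every one of these sets equals $\{\infty\}$, $[p_0,\infty]$ or $(p_0,\infty]$, where $p_0\in[1,\infty)$ may depend on the set;
\item with closures taken in $[1,\infty]$,
\[
P_s\subset P_s^c,\qquad P_w\subset P_w^c,\qquad P_s^c\subset P_w^c\subset\overline{P_s^c},\qquad P_s\subset P_w\subset\overline{P_s}.
\]
\end{enumerate}
Kosz \cite{Ko1} proved that there are no others.

\begin{theorem}[Kosz]\label{main}
Suppose that the sets $P_s^c$, $P_s$, $P_w^c$, $P_w$ satisfy \textup{(i)} and \textup{(ii)}. Then there is a non-doubling metric measure space on which
\begin{itemize}
\item $M^c$ is of strong type $(p,p)$ exactly for $p\in P_s^c$, and of weak type $(p,p)$ exactly for $p\in P_w^c$;
\item $M$ is of strong type $(p,p)$ exactly for $p\in P_s$, and of weak type $(p,p)$ exactly for $p\in P_w$.
\end{itemize}
\end{theorem}

The proof in \cite{Ko1} uses two families of spaces. In the \textit{first generation} $M^c$ and $M$ have the same ranges, and in the \textit{second generation} $M^c$ is bounded on $L^1$. Six propositions and two further variants cover the possible endpoint behaviors, and then a space of one generation is glued to a space of the other. The two families are enlarged in \cite{Ko2} to treat restricted weak type, and a revised account of these results appears in \cite[Chapter 2]{Ko4}.

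We use one family of spaces and prove one proposition. The spaces consist of roots carrying two-point legs. When a function lives on the roots, $M$ spreads it over whole legs, whereas $M^c$ spreads it only over their inner points. The new idea is to treat the inner point's share of the mass of a leg as a free parameter. This tunes the two operators separately on the same space, so the two generations and their gluing are not needed. The endpoint cases, including $p_0=1$, need no separate estimates either.

The other ingredients are borrowed. Metrics with values $1$ and $2$ on a union of branches come from \cite{Ko1}, which builds on an example of Stempak \cite{St}. Our branches have the shape of the second generation branches there, and the count of overlapping balls is taken from the same paper. Roots joined to one another occur in \cite[Section 4]{Ko2}. The dyadic masses and the majorant \eqref{point} follow \cite[Lemma 1]{Ko3}, where the Lorentz norms of $M^c$ on a finite star are computed by sums and suprema like those in \eqref{ranges}. No result of these papers is used below.

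The spaces are studied in Section 2, and Theorem \ref{main} is deduced in Section 3.

\section{Spaces with weighted legs}

Fix integers $N_k\ge0$ and numbers $\theta_k\in(0,1)$ for $k\in\mathbb N=\{1,2,\dots\}$, and put
\[
v_k=2^kN_k,\qquad u_k=\theta_kv_k.
\]
The set $X$ consists of distinct points: the \textit{roots} $o_n$, $n\in\mathbb N$, and the points $a_{nki}$, $b_{nki}$, where $1\le k\le n$ and $1\le i\le N_k$. We call $\{a_{nki},b_{nki}\}$ a \textit{leg}. Join $o_n$ to $a_{nki}$, join $a_{nki}$ to $b_{nki}$, and join every two roots (see Figure 1). For $x\ne y$ let $\rho(x,y)=1$ if $x$ and $y$ are joined, and $\rho(x,y)=2$ otherwise. This is a metric, since all non-zero distances lie in $[1,2]$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.8,vertex/.style={circle,fill,inner sep=2pt}]
\node[vertex,label=below:{$o_n$}] (o) at (0,0) {};
\node[vertex] (a1) at (-1.2,1.4) {};
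\node[vertex] (b1) at (-2.4,2.8) {};
\node[vertex,label=right:{$a_{nki}$}] (a2) at (1.2,1.4) {};
\node[vertex,label=right:{$b_{nki}$}] (b2) at (2.4,2.8) {};
\node at (0,2.1) {$\cdots$};
\node[vertex,label=below:{$o_m$}] (p) at (8,0) {};
\node[vertex] (a3) at (6.8,1.4) {};
\node[vertex] (b3) at (5.6,2.8) {};
\node[vertex] (a4) at (9.2,1.4) {};
\node[vertex] (b4) at (10.4,2.8) {};
\node at (8,2.1) {$\cdots$};
\draw (b1)--(a1)--(o)--(a2)--(b2);
\draw (b3)--(a3)--(p)--(a4)--(b4);
\draw (o)--(p);
\end{tikzpicture}
\caption{Two of the roots, with their legs.}
\end{figure}

The ball $B(x,r)$ is $\{x\}$ for $r\le1$ and $X$ for $r>2$. For $1<r\le2$ it consists of $x$ and its neighbors:
\begin{gather*}
B(a_{nki},r)=\{o_n,a_{nki},b_{nki}\},\qquad B(b_{nki},r)=\{a_{nki},b_{nki}\},\\
B(o_n,r)=\{o_m\colon m\in\mathbb N\}\cup\{a_{nki}\colon k\le n,\ i\le N_k\}.
\end{gather*}

With $d_n=2^{-n}/(1+v_1+\dots+v_n)$, define the measure by
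\[
\mu(\{o_n\})=d_n,\qquad \mu(\{a_{nki}\})=\theta_k2^kd_n,\qquad \mu(\{b_{nki}\})=(1-\theta_k)2^kd_n.
\]
Every point has positive mass, and $\mu(X)=\sum_n2^{-n}=1$. The measure is not doubling, because $\mu(B(o_n,1))=d_n\to0$ while $\mu(B(o_n,2))\ge d_1$. For $k\le n$ the sets
\[
U_{nk}=\{a_{nki}\colon i\le N_k\},\qquad V_{nk}=\{a_{nki},b_{nki}\colon i\le N_k\}
\]
have measures $u_kd_n$ and $v_kd_n$, respectively.

Finally, for a sequence $t=(t_k)$ of non-negative numbers let
\begin{equation}\label{ranges}
\begin{aligned}
P_s(t)&=\Big\{p\in[1,\infty)\colon \sum_k2^{-kp}t_k<\infty\Big\}\cup\{\infty\},\\
P_w(t)&=\Big\{p\in[1,\infty)\colon \sup_k2^{-kp}t_k<\infty\Big\}\cup\{\infty\}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop}
On this space, the strong and weak type ranges of $M^c$ are $P_s(u)$ and $P_w(u)$, and those of $M$ are $P_s(v)$ and $P_w(v)$.
\end{proposition}

\begin{proof}
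Fix $p\in[1,\infty)$, and let $(T,t_k,E_{nk})$ stand for either $(M^c,u_k,U_{nk})$ or $(M,v_k,V_{nk})$. The sets $E_{nk}$ are pairwise disjoint and $\mu(E_{nk})=t_kd_n$. Note that $E_{nk}$ consists of the points, other than $o_n$, at which $T$ uses one of the balls $\{o_n,a_{nki},b_{nki}\}$, $i\le N_k$.

\textit{Necessity.} Let $f=\mathbf 1_{\{o_n\}}$, so that $\|f\|_p^p=d_n$. Its average over $\{o_n,a_{nki},b_{nki}\}$ is $1/(1+2^k)$, so $Tf>2^{-k-1}$ on $E_{nk}$. Hence
\[
\frac{\|Tf\|_p^p}{\|f\|_p^p}\ge2^{-p}\sum_{k\le n}2^{-kp}t_k,\qquad
\frac{\|Tf\|_{p,\infty}^p}{\|f\|_p^p}\ge2^{-p}\max_{k\le n}2^{-kp}t_k.
\]
As $n$ is arbitrary, strong type $(p,p)$ forces $p\in P_s(t)$, and weak type $(p,p)$ forces $p\in P_w(t)$.

\textit{Sufficiency.} Write $0\le f\in L^p(\mu)$ as $g+h$, where $g$ is supported on the roots and $h$ vanishes on them. Then $Tf\le Tg+Mh$.

A point which is not a root has at most two neighbors, so it lies in at most five balls. Summing over all distinct balls and using Jensen's inequality, we get
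\[
\|Mh\|_p^p\le\sum_B\mu(B)A_B(h)^p\le\sum_B\int_Bh^p\,d\mu\le5\|f\|_p^p.
\]

As for $g$, a ball containing a root is a singleton, or contains $o_1$, or has the form $\{o_n,a_{nki},b_{nki}\}$. The average of $g$ is at most $\|g\|_1/d_1$ in the second case and at most $2^{-k}g(o_n)$ in the third. Therefore
\begin{equation}\label{point}
Tg\le g+\frac{\|g\|_1}{d_1}+G,\qquad\text{where}\quad G=\sum_n\sum_{k\le n}2^{-k}g(o_n)\mathbf 1_{E_{nk}}.
\end{equation}
Since $\mu(X)=1$, the first two terms on the right have $L^p$ norms at most $\|f\|_p$ and $\|f\|_p/d_1$. So only $G$ remains to be estimated. If $p\in P_s(t)$, then
\[
\|G\|_p^p=\sum_ng(o_n)^pd_n\sum_{k\le n}2^{-kp}t_k\le\Big(\sum_k2^{-kp}t_k\Big)\|f\|_p^p,
\]
and $T$ is of strong type $(p,p)$. If $p\in P_w(t)$, say $t_k\le C2^{kp}$ for all $k$, then summing a geometric series gives, for every $\lambda>0$,
\[
\mu(\{G>\lambda\})\le\sum_nd_n\sum_{k\colon 2^k<g(o_n)/\lambda}C2^{kp}\le2C\sum_nd_n\frac{g(o_n)^p}{\lambda^p}\le\frac{2C}{\lambda^p}\|f\|_p^p,
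\]
and $T$ is of weak type $(p,p)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $1\in P_s$, then (i) and (ii) show that all four sets equal $[1,\infty]$. In this case apply Proposition \ref{prop} with $N_k=0$ and $\theta_k=1/2$ for all $k$.

Now let $1\notin P_s$. By (i) and (ii), each of the pairs $(P_s^c,P_w^c)$ and $(P_s,P_w)$ has one of the four forms in the table below, for some $p_0\in[1,\infty)$. By \eqref{ranges}, each form is realized by the positive sequence in its row.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
t_k & P_s(t) & P_w(t)\\ \hline
k^{-2}2^{kp_0} & [p_0,\infty] & [p_0,\infty]\\
2^{kp_0} & (p_0,\infty] & [p_0,\infty]\\
k\,2^{kp_0} & (p_0,\infty] & (p_0,\infty]\\
2^{k^2} & \{\infty\} & \{\infty\}
\end{array}
\]
Choose from the table a sequence $u$ realizing $(P_s^c,P_w^c)$ and a sequence $t$ realizing $(P_s,P_w)$. Take the space of Section 2 with
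\[
N_k=\big\lceil2^{-k}(u_k+t_k)\big\rceil,\qquad \theta_k=\frac{u_k}{2^kN_k}\in(0,1).
\]
Then $\theta_kv_k$ is the chosen $u_k$, so by Proposition \ref{prop} the ranges of $M^c$ are $P_s^c$ and $P_w^c$. The ranges of $M$ are $P_s(v)$ and $P_w(v)$, where
\[
t_k\le v_k\le u_k+t_k+2^k.
\]
The sequence $(2^k)$ is the second row of the table with $p_0=1$. Hence
\begin{align*}
P_s^c\cap P_s\cap(1,\infty]&\subset P_s(v)\subset P_s,\\
P_w^c\cap P_w\cap[1,\infty]&\subset P_w(v)\subset P_w.
\end{align*}
By (ii) and the assumption $1\notin P_s$, the sets on the left are $P_s$ and $P_w$. Thus $P_s(v)=P_s$ and $P_w(v)=P_w$. \qed

\end{document}
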